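\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\Schw}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\UMD}{UMD}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multipliers of bounded $s$-variation without Carleson's theorem]{Operator-valued multipliers of bounded $s$-variation without Carleson's theorem}
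\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the weighted multiplier theorem of Deng, Lorist and Veraar for operator-valued symbols of bounded $s$-variation on intermediate UMD spaces, in the full range of exponents and weights. The original proof rests on the vector-valued and the variational Carleson theorems. We replace both by one sharp maximal function estimate, which follows from interpolation and two integrations by parts. No time-frequency analysis or sparse domination is used, and neither is Rubio de Francia's inequality for arbitrary intervals.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a Fourier multiplier operator $T_mf=\mathcal{F}^{-1}(m\wh f\,)$ is how rough its symbol may be if it is to act boundedly on $L^p$. Let $\Delta$ be the family of intervals $\pm[2^k,2^{k+1})$, $k\in\Z$. In the scalar case, the theorem of Marcinkiewicz asks for uniformly bounded variation on the members of $\Delta$. Coifman, Rubio de Francia and Semmes \cite{CRS} showed that bounded $s$-variation is enough when $\frac1s>|\frac1p-\frac12|$. They deduced this from the inequality of Rubio de Francia \cite{Rubio},
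\begin{equation}\label{eq:Rubio}
\Big\|\Big(\sum_{I\in\calI}|S_If|^2\Big)^{1/2}\Big\|_{L^p(\R)}\leq C_p\|f\|_{L^p(\R)},\qquad p\in[2,\infty),
\end{equation}
in which $S_I:=T_{\one_I}$ and $\calI$ is any family of disjoint intervals. For weighted versions of their theorem we refer to \cite{Krol14,Krol26}.

\subsection{The multiplier theorem in the vector-valued setting}
Operator-valued versions of \cite{CRS} were obtained by Hyt\"onen and Potapov \cite{HP}, assuming a randomized form of \eqref{eq:Rubio}, and by Amenta, Lorist and Veraar \cite{ALV} in Banach function spaces. Recently, Deng, Lorist and Veraar \cite[Theorems 1.2 and 5.2]{DLV} found a version for all \emph{$\theta$-intermediate $\UMD$ spaces}, that is, complex interpolation spaces $[Z,H]_\theta$ between a $\UMD$ space $Z$ and a Hilbert space $H$. Our aim is to give a simple proof of their result, which we now state.

\begin{theorem}[Deng--Lorist--Veraar \cite{DLV}]\label{thm:main}
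Let $\theta\in(0,1]$, $1\leq s<\frac{2}{2-\theta}$, $1<t\leq2\leq q<\infty$ and $\frac1r=\frac1t-\frac1q$. Assume that $X$ is a $\theta$-intermediate $\UMD$ space of cotype $q$, that $Y$ is a $\UMD$ space of type $t$, and that $m\colon\R\to\calL(X,Y)$ satisfies
\[
K_m:=\calR(\Ran(m))+\big\|\big([m]_{V^s(J)}\big)_{J\in\Delta}\big\|_{\ell^r}<\infty .
\]
\begin{enumerate}[\rm(i)]
\item\label{it:weighted} For each $p\in(s,\infty)$ there is a non-decreasing function $\phi$, depending only on the spaces and the exponents, such that
\[
\|T_m\|_{\calL(L^p(\R,w;X),L^p(\R,w;Y))}\leq\phi([w]_{A_{p/s}})\,K_m,\qquad w\in A_{p/s}.
\]
\item\label{it:dual} If $Y$ is $\theta$-intermediate $\UMD$ as well, then $T_m\colon L^p(\R;X)\to L^p(\R;Y)$ is bounded for every $p\in(1,\infty)$.
\end{enumerate}
\end{theorem}

The proof in \cite{DLV} goes through a weighted, $X$-valued variational Carleson theorem. This is obtained by interpolating two deep results of time-frequency analysis. One is the vector-valued Carleson theorem of Hyt\"onen and Lacey \cite{HL} (since extended to all $\UMD$ spaces by Di Plinio \cite{DiP}), to which weights are added by sparse domination. The other is the weighted variational Carleson theorem \cite{DDU,OSTTW} in Hilbert spaces.

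\subsection{Methodology}
We will use neither of these results. For Theorem \ref{thm:main} it is enough to know how a sum of $N$ frequency projections grows with $N$.

\begin{theorem}\label{thm:count}
Let $X$ be a $\theta$-intermediate $\UMD$ space with $\theta\in(0,1]$, and let $1\leq s<\frac2{2-\theta}$, $p\in(s,\infty)$ and $W\geq1$. There exist $\sigma>s$ and $C>0$ such that
\[
\Big\|\sum_{j=1}^N\|S_{I_j}f\|_X\Big\|_{L^p(\R,w)}\leq C\,N^{1/\sigma}\|f\|_{L^p(\R,w;X)}
\]
for all $N\geq1$, all disjoint bounded intervals $I_1,\dots,I_N$, all $f\in\Schw(\R;X)$ and all weights with $[w]_{A_{p/s}}\leq W$.
\end{theorem}

This is weaker than the $\ell^q$-estimate \cite[Theorem 1.5]{DLV}, which we bypass rather than reprove, and it has a direct proof. We write the indicator of an interval as a sum of two \emph{ramps},
\begin{equation}\label{eq:split}
\one_{[a,b]}(\xi)=\frac{b-\xi}{b-a}\one_{[a,b]}(\xi)+\frac{\xi-a}{b-a}\one_{[a,b]}(\xi).
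\end{equation}
A ramp has only one jump, which a modulation moves to the origin. Differentiation in the space variable then turns the ramp into an arc of a parabola, whose slope is at most $1$ whatever the length of the interval. Because of this, a sharp maximal function estimate for all intervals at once follows by integration by parts.

Several ideas in the proof come from earlier work. Estimating the sharp maximal function is Rubio de Francia's strategy for \eqref{eq:Rubio}. He applies it to smooth projections, after a Whitney decomposition of each interval; the splitting \eqref{eq:split} makes that reduction unnecessary. Treating the two endpoints separately by means of modulations is also a known device, see Osipov \cite{Osipov} and the earlier papers \cite{Bou85,KP}. Pointwise sparse bounds for the scalar square function were proved in \cite{DFPR}. The approximation of $m$ by step functions is that of \cite{CRS}, and bounds in terms of the number of steps are used similarly in \cite{Krol26,NOT}. The final summation over $\Delta$ by type and cotype, and the duality argument, follow \cite{DLV}. Our contribution is the proof of Theorem \ref{thm:count}, and in particular Proposition \ref{prop:sharp}.

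\subsection{Organization}
Section \ref{sec:prelim} lists the standard results that we use. Theorem \ref{thm:count} is proved in Section \ref{sec:sharp} and Theorem \ref{thm:main} in Section \ref{sec:main}. We close with two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Banach spaces are complex, and $\wh f(\xi)=\int_\R e^{-2\pi ix\xi}f(x)\ud x$. For a Banach space valued function $m$ on an interval $J$ we set
\[
[m]_{V^s(J)}:=\sup\Big(\sum_{i=1}^n\|m(\xi_i)-m(\xi_{i-1})\|^s\Big)^{1/s},\qquad \|m\|_{V^s(J)}:=\sup_J\|m\|+[m]_{V^s(J)},
\]
where the first supremum runs over all $\xi_0\leq\dots\leq\xi_n$ in $J$. With suprema over bounded intervals $Q$, we write
\[
M_uf(x):=\sup_{Q\ni x}\Big(\frac1{|Q|}\int_Q\|f\|^u\Big)^{1/u},\qquad M^{\#}F(x):=\sup_{Q\ni x}\inf_{c}\frac1{|Q|}\int_Q|F-c|.
\]

The constant in $\lesssim$ may depend on the spaces, on the exponents and on an \emph{upper bound} for the Muckenhoupt characteristic of the weight, but on nothing else. The best constant is thus a non-decreasing function of that upper bound.

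\subsection{Weights}
For $p\in(1,\infty)$, the class $A_p$ consists of the weights $w$ for which
\[
[w]_{A_p}:=\sup_Q\Big(\frac1{|Q|}\int_Qw\Big)\Big(\frac1{|Q|}\int_Qw^{1-p'}\Big)^{p-1}<\infty .
\]
This quantity is non-increasing in $p$. We need four classical facts, see \cite[Chapter 7]{Duo} and, for the last one, \cite[Theorem 3.1]{Duo11}.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W:max} (Muckenhoupt) If $1\leq u<p$ and $w\in A_{p/u}$, then $\|M_uf\|_{L^p(\R,w)}\lesssim\|f\|_{L^p(\R,w;X)}$.
\item\label{W:open} (Openness) Given $1\leq s<p$ and $W\geq1$, there are $u\in(s,p)$ and $W'\geq1$ such that $[w]_{A_{p/s}}\leq W$ implies $[w]_{A_{p/u}}\leq W'$.
\item\label{W:FS} (Fefferman--Stein) If $w\in A_p$ and $F\in L^p(\R,w)$, then $\|F\|_{L^p(\R,w)}\lesssim\|M^\#F\|_{L^p(\R,w)}$.
\item\label{W:extra} (Extrapolation) Suppose that a family of pairs $(F,G)$ of non-negative functions satisfies $\|F\|_{L^p(\R,w)}\lesssim\|G\|_{L^p(\R,w)}$ for one $p\in(1,\infty)$ and all $w\in A_p$. Then it does so for every $p\in(1,\infty)$ and all $w\in A_p$.
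\end{enumerate}

Let $w\in A_p$. As $\Schw(\R;X)$ is dense in $L^p(\R,w;X)$, it suffices to estimate $T_mf$ for $f\in\Schw(\R;X)$, and we record two remarks about such $f$. If uniformly bounded symbols $m_n$ converge to $m$ almost everywhere, then $T_{m_n}f\to T_mf$ pointwise, so Fatou's lemma gives
\begin{equation}\label{eq:Fatou}
\|T_mf\|_{L^p(\R,w;Y)}\leq\liminf_{n\to\infty}\|T_{m_n}f\|_{L^p(\R,w;Y)}.
\end{equation}
If $\chi$ is a scalar symbol of bounded variation, then $\chi\wh f$ is integrable and of bounded variation, and hence
\begin{equation}\label{eq:decay}
\|T_\chi f(x)\|_X\leq C_f\|\chi\|_{V^1(\R)}(1+|x|)^{-1},\qquad x\in\R.
\end{equation}
The right-hand side lies in $L^p(\R,w)$ by \ref{W:max}, since $(1+|x|)^{-1}\leq M_1\one_{[-1,1]}(x)$.

\subsection{UMD spaces}\label{ss:UMD}
A space $Z$ is $\UMD$ if the Hilbert transform is bounded on $L^p(\R;Z)$ for $p\in(1,\infty)$. By modulation, the projections $S_I$ onto intervals are then uniformly bounded on $L^p(\R;Z)$. Let $(\varepsilon_J)$ be independent Rademacher variables on a probability space $\Omega$. We use the weighted form of Bourgain's dyadic Littlewood--Paley inequality \cite[Theorem 3.4]{FHL}: for $w\in A_2$, $g\in L^2(\R,w;Z)$ and finite $\Delta_0\subseteq\Delta$,
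\begin{equation}\label{eq:LP}
\Big\|\sum_{J\in\Delta_0}S_Jg\Big\|_{L^2(\R,w;Z)}\lesssim\Big\|\sum_{J\in\Delta_0}\varepsilon_JS_Jg\Big\|_{L^2(\Omega;L^2(\R,w;Z))}\lesssim\|g\|_{L^2(\R,w;Z)}.
\end{equation}

For $\theta\in(0,1)$ and $p_0,p_1\in[1,\infty]$, not both infinite, one has isometrically (see \cite[Theorem 2.2.6]{HNVW1})
\begin{equation}\label{eq:interp}
[L^{p_0}(S;E_0),L^{p_1}(S;E_1)]_\theta=L^p(S;[E_0,E_1]_\theta),\qquad\tfrac1p=\tfrac{1-\theta}{p_0}+\tfrac\theta{p_1}.
\end{equation}
In particular, a $\theta$-intermediate $\UMD$ space is $\UMD$. Its dual is $\theta$-intermediate $\UMD$ by \cite[Corollary 4.5.2]{BL}. It is also $\eta$-intermediate $\UMD$ for every $\eta\in(0,\theta)$. This is trivial if $\theta=1$, and otherwise the reiteration theorem (\cite[Theorem 4.6.1]{BL} and \cite{Cwikel}) gives $[Z,H]_\theta=[[Z,H]_\lambda,H]_\eta$ with $\lambda=\frac{\theta-\eta}{1-\eta}$.

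\subsection{Type, cotype and \texorpdfstring{$\calR$}{R}-boundedness}\label{ss:type}
A space $X$ has \emph{type} $t$, respectively \emph{cotype} $q$, if all finite sequences in $X$ satisfy
\[
\Big\|\sum_n\varepsilon_nx_n\Big\|_{L^2(\Omega;X)}\lesssim\|(x_n)\|_{\ell^t(X)},\quad\text{respectively}\quad\|(x_n)\|_{\ell^q(X)}\lesssim\Big\|\sum_n\varepsilon_nx_n\Big\|_{L^2(\Omega;X)}.
\]
The \emph{$\calR$-bound} $\calR(\mathcal T)$ of $\mathcal T\subseteq\calL(X,Y)$ is the least $C\in[0,\infty]$ such that
\[
\Big\|\sum_n\varepsilon_nT_nx_n\Big\|_{L^2(\Omega;Y)}\leq C\Big\|\sum_n\varepsilon_nx_n\Big\|_{L^2(\Omega;X)},\qquad T_n\in\mathcal T,\ x_n\in X.
\]
By Fubini's theorem and Minkowski's inequality, these three estimates pass to $L^2(\R,w;X)$ and $L^2(\R,w;Y)$ with unchanged constants.

Since $\UMD$ spaces are $K$-convex \cite[Proposition 4.3.10]{HNVW1}, the following holds for $\UMD$ spaces $X$ and $Y$ (see \cite[Propositions 7.1.13, 7.4.10 and 8.4.1]{HNVW2}). If $Y$ has type $t$, then $Y^*$ has cotype $t'$; if $X$ has cotype $q$, then $X^*$ has type $q'$; and $\calR(\{T^*:T\in\mathcal T\})\lesssim\calR(\mathcal T)$.

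\section{A vector-valued sharp maximal function estimate}\label{sec:sharp}

In this section we prove Theorem \ref{thm:count}. Let $I_1,\dots,I_N$ be disjoint bounded intervals of positive length. Denote the endpoints of $I_j$ by $a_j$ and $b_j$, \emph{in either order}, and define
\[
\mu_j(\xi):=\frac{b_j-\xi}{b_j-a_j}\one_{I_j}(\xi),\qquad Gf(x):=\sum_{j=1}^N\|T_{\mu_j}f(x)\|_X .
\]
By \eqref{eq:split}, $\sum_j\|S_{I_j}f\|_X$ is bounded by the sum of two functions of the form $Gf$.

The geometry of $X$ enters through two unweighted estimates. The first is Peetre's Hausdorff--Young inequality \cite{Peetre}, and the second is a relative of the decomposition estimates in \cite{DLV24}.

\begin{lemma}\label{lem:interp}
Let $X$ be $\theta$-intermediate $\UMD$ with $\theta\in(0,1)$, let $\sigma:=\frac2{2-\theta}$ and $u\in(\sigma,2]$. Then
\begin{align}
\|\wh f\,\|_{L^{\sigma'}(\R;X)}&\lesssim\|f\|_{L^\sigma(\R;X)},\label{eq:HY}\\
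\|Gf\|_{L^u(\R)}&\lesssim N^{1/\sigma}\|f\|_{L^u(\R;X)}.\label{eq:Lu}
\end{align}
\end{lemma}

\begin{proof}
Write $X=[Z,H]_\theta$ and note that $\frac1\sigma=(1-\theta)+\frac\theta2$. The Fourier transform maps $L^1(\R;Z)$ to $L^\infty(\R;Z)$ and $L^2(\R;H)$ to itself, so \eqref{eq:interp} gives \eqref{eq:HY}.

Define $v\in(1,2]$ by $\frac1u=\frac{1-\theta}v+\frac\theta2$. Each $\mu_j=\int_0^1\one_{\{\mu_j>\lambda\}}\ud\lambda$ is an average of indicators of intervals. Hence the map $f\mapsto(T_{\mu_j}f)_{j=1}^N$ has norm $\lesssim N$ from $L^v(\R;Z)$ to $L^v(\R;\ell^1_N(Z))$. As $\sum_j\mu_j^2\leq1$, it has norm at most $N^{1/2}$ from $L^2(\R;H)$ to $L^2(\R;\ell^1_N(H))$, by the Cauchy--Schwarz inequality and Plancherel's theorem. Now \eqref{eq:interp} gives \eqref{eq:Lu}, since $N^{1-\theta}N^{\theta/2}=N^{1/\sigma}$.
\end{proof}

The next proposition takes the place of the two Carleson theorems.

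\begin{proposition}\label{prop:sharp}
Under the assumptions of Lemma \ref{lem:interp}, every $f\in\Schw(\R;X)$ satisfies
\[
M^\#(Gf)(x_0)\lesssim N^{1/\sigma}M_uf(x_0),\qquad x_0\in\R.
\]
\end{proposition}

\begin{proof}
We estimate the mean oscillation of $Gf$ on an interval $Q\ni x_0$. The operator $G$ commutes with translations, and a dilation only replaces the $I_j$ by $N$ other disjoint intervals. We may therefore assume that $Q=[-1,1]$, and also that $M_uf(x_0)=1$. Put $g:=f\one_{\R\setminus[-2,2]}$. By \eqref{eq:Lu},
\[
\int_Q|Gf-Gg|\leq\int_QG(f-g)\lesssim N^{1/\sigma}\|f\one_{[-2,2]}\|_{L^u(\R;X)}\lesssim N^{1/\sigma}.
\]
It remains to show that $|Gg-Gg(0)|\lesssim N^{1/\sigma}$ on $Q$. We have $Gg=\sum_j\|h_j\|$, where
\[
h_j(x):=\int_{I_j}e^{2\pi ix(\xi-a_j)}\mu_j(\xi)\wh g(\xi)\ud\xi ,
\]
so it suffices to prove
\begin{equation}\label{eq:goal}
\sum_{j=1}^N\|h_j'(x)\|\lesssim N^{1/\sigma},\qquad x\in Q.
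\end{equation}

Fix $x\in Q$ and define
\[
\Phi(\xi):=\int_{|y|>2}e^{2\pi i(x-y)\xi}\frac{f(y)}{(x-y)^2}\ud y,\qquad\Psi(\xi):=\|\Phi(\xi)\|+\|\Phi'(\xi)\|.
\]
Then $\Phi\in C^2(\R;X)$ and $\Phi''(\xi)=-4\pi^2e^{2\pi ix\xi}\wh g(\xi)$. Up to factors of constant modulus, $\Phi$ and $\Phi'$ are the Fourier transforms of $g(y)(x-y)^{-2}$ and $g(y)(x-y)^{-1}$. Since $|x-y|\geq|y|/2\geq1$ on the support of $g$, and since $1<\sigma<u$, estimate \eqref{eq:HY} gives
\begin{equation}\label{eq:Psi}
\|\Psi\|_{L^{\sigma'}(\R)}^\sigma\lesssim\int_{|y|>2}\frac{\|f(y)\|^\sigma}{|y|^\sigma}\ud y\leq\sum_{k\geq1}2^{-k\sigma}\int_{|y|\leq2^{k+1}}\|f(y)\|^\sigma\ud y\lesssim\sum_{k\geq1}2^{k(1-\sigma)}\lesssim1 .
\end{equation}

The parabola $\rho_j(\xi):=(\xi-a_j)(b_j-\xi)/(b_j-a_j)$ vanishes at $a_j$ and $b_j$. Its derivative is affine, with $\rho_j'(a_j)=1$ and $\rho_j'(b_j)=-1$. Differentiating $h_j$ and integrating by parts twice, we find
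\[
2\pi\|h_j'(x)\|=\Big\|\int_{I_j}\rho_j\Phi''\Big\|=\Big\|\int_{I_j}\rho_j'\Phi'\Big\|=\Big\|\Phi(a_j)+\Phi(b_j)-\frac2{|I_j|}\int_{I_j}\Phi\Big\|.
\]
If $|I_j|\leq1$, the third expression is at most $\int_{I_j}\Psi\leq\|\Psi\|_{L^{\sigma'}(I_j)}$. If $|I_j|>1$, every $\xi\in I_j$ lies in an interval $U\subseteq I_j$ of length one, so that $\|\Phi(\xi)\|\leq\int_U\Psi\leq\|\Psi\|_{L^{\sigma'}(I_j)}$. The fourth expression is then at most $4\|\Psi\|_{L^{\sigma'}(I_j)}$. In both cases,
\begin{equation}\label{eq:hj}
\|h_j'(x)\|\leq\|\Psi\|_{L^{\sigma'}(I_j)}.
\end{equation}
As the $I_j$ are disjoint, H\"older's inequality yields $\sum_j\|h_j'(x)\|\leq N^{1/\sigma}\|\Psi\|_{L^{\sigma'}(\R)}$. Together with \eqref{eq:Psi}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Intervals of length zero contribute nothing, so it suffices to estimate $Gf$. Take $u\in(s,p)$ from \ref{W:open}. Since $s<2$, we may decrease $u$ and assume that $u\leq2$. Choose $\eta\in(0,\theta)$ such that $\sigma:=\frac2{2-\eta}$ lies in $(s,u)$. The space $X$ is $\eta$-intermediate $\UMD$, so Proposition \ref{prop:sharp} applies with these $\sigma$ and $u$. Moreover, $Gf\in L^p(\R,w)$ by \eqref{eq:decay}. Using \ref{W:FS} and \ref{W:max}, we obtain
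\[
\|Gf\|_{L^p(\R,w)}\lesssim\|M^\#(Gf)\|_{L^p(\R,w)}\lesssim N^{1/\sigma}\|M_uf\|_{L^p(\R,w)}\lesssim N^{1/\sigma}\|f\|_{L^p(\R,w;X)}.\qedhere
\]
\end{proof}

\begin{remark}
The same computation proves \eqref{eq:Rubio}. For scalar $f$, replace $Gf$ by $G_2f:=(\sum_j|T_{\mu_j}f|^2)^{1/2}$, take $\sigma=u=2$, and use Plancherel's theorem in place of Lemma \ref{lem:interp}. Summing the squares in \eqref{eq:hj} gives $M^\#(G_2f)\lesssim M_2f$, uniformly in $N$. This yields \eqref{eq:Rubio} for $p>2$, even with a weight $w\in A_{p/2}$.
\end{remark}

\section{Proof of the main result}\label{sec:main}

\subsection{Multipliers on a single interval}
We first pass from Theorem \ref{thm:count} to symbols of bounded $s$-variation, by the approximation argument of \cite{CRS}.

\begin{proposition}\label{prop:single}
Let $X$, $s$ and $p$ be as in Theorem \ref{thm:count}, let $Y$ be any Banach space and let $w\in A_{p/s}$. If $J$ is an interval and $m\colon J\to\calL(X,Y)$ has finite $s$-variation, then
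\[
\|T_{\one_Jm}f\|_{L^p(\R,w;Y)}\lesssim\|m\|_{V^s(J)}\|f\|_{L^p(\R,w;X)},\qquad f\in\Schw(\R;X).
\]
If $J$ is bounded, one may replace $f$ by $S_Jf$ on the right-hand side.
\end{proposition}

\begin{proof}
By \eqref{eq:Fatou} we may assume that $J$ is bounded, and we normalize $\|m\|_{V^s(J)}=1$. The function $\omega(\xi):=[m]^s_{V^s(J\cap(-\infty,\xi])}$ is non-decreasing from $J$ to $[0,1]$. Appending points to a partition shows that
\[
\|m(\xi)-m(\zeta)\|^s\leq|\omega(\xi)-\omega(\zeta)|,\qquad\xi,\zeta\in J.
\]
For $k\geq0$, the non-empty level sets of $\lfloor2^k\omega\rfloor$ form a partition $\calI_k$ of $J$ into at most $2^k+1$ intervals (possibly single points), and $\calI_{k+1}$ refines $\calI_k$. Pick a point $\xi_I$ in each such interval $I$, and set
\[
m_k:=\sum_{I\in\calI_k}m(\xi_I)\one_I,\qquad m_{-1}:=0 .
\]
Then $\|m-m_k\|\leq2^{-k/s}$ on $J$ for all $k\geq-1$; in particular, $m$ is strongly measurable. For $k\geq0$, the difference $m_k-m_{k-1}$ is constant on each $I\in\calI_k$ and has norm at most $3\cdot2^{-k/s}$. Hence \eqref{eq:Fatou} and Theorem \ref{thm:count} give
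\[
\|T_{\one_Jm}f\|_{L^p(\R,w;Y)}\leq3\sum_{k\geq0}2^{-k/s}\Big\|\sum_{I\in\calI_k}\|S_If\|_X\Big\|_{L^p(\R,w)}\lesssim\sum_{k\geq0}2^{k(\frac1\sigma-\frac1s)}\|f\|_{L^p(\R,w;X)}.
\]
The series converges because $\sigma>s$.

For the last assertion, take $\chi_n\in C_c^\infty(\R)$ with $\chi_n=1$ on $J$, $\|\chi_n\|_{V^1(\R)}\leq3$ and $\chi_n\to\one_J$ almost everywhere. Replacing $f$ by $T_{\chi_n}f\in\Schw(\R;X)$ leaves the left-hand side unchanged, and $T_{\chi_n}f\to S_Jf$ in $L^p(\R,w;X)$ by \eqref{eq:decay} and dominated convergence.
\end{proof}

\subsection{Summation over the dyadic intervals}
We now combine the intervals $J\in\Delta$ as in \cite[Theorem 5.2]{DLV}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\ref{it:weighted} Let $f\in\Schw(\R;X)$. Since $s<2$, it suffices to treat $p=2$: the general case follows from \ref{W:extra}, applied to the pairs $(\|T_mf\|_Y^s,K_m^s\|f\|_X^s)$ with initial exponent $2/s$. So let $w\in A_{2/s}\subseteq A_2$, and write $\mathcal X:=L^2(\R,w;X)$ and $\mathcal Y:=L^2(\R,w;Y)$.

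For $J\in\Delta$ pick $\xi_J\in J$, and put $n_J:=\one_J(m-m(\xi_J))$ and $v_J:=[m]_{V^s(J)}$. Then $\|n_J\|_{V^s(J)}\leq2v_J$, so Proposition \ref{prop:single} gives $\|T_{n_J}f\|_{\mathcal Y}\lesssim v_J\|S_Jf\|_{\mathcal X}$. Let $E$ be the union of a finite family $\Delta_0\subseteq\Delta$, and let all sums run over $J\in\Delta_0$. Then
\[
T_{\one_Em}f=\sum_J\big(m(\xi_J)S_Jf+T_{n_J}f\big)\in\mathcal Y,
\]
and the term with index $J$ equals $S_JT_{\one_Em}f$. We use, in this order, \eqref{eq:LP} and the type of $\mathcal Y$, then $\calR$-boundedness and H\"older's inequality, and finally the cotype of $\mathcal X$ and \eqref{eq:LP}:
\begin{align*}
\|T_{\one_Em}f\|_{\mathcal Y}
&\lesssim\Big\|\sum_J\varepsilon_Jm(\xi_J)S_Jf\Big\|_{L^2(\Omega;\mathcal Y)}+\Big(\sum_Jv_J^t\|S_Jf\|_{\mathcal X}^t\Big)^{1/t}\\
&\leq\calR(\Ran(m))\Big\|\sum_J\varepsilon_JS_Jf\Big\|_{L^2(\Omega;\mathcal X)}+\|(v_J)\|_{\ell^r}\Big(\sum_J\|S_Jf\|_{\mathcal X}^q\Big)^{1/q}\\
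&\lesssim K_m\Big\|\sum_J\varepsilon_JS_Jf\Big\|_{L^2(\Omega;\mathcal X)}\lesssim K_m\|f\|_{\mathcal X}.
\end{align*}
Letting $\Delta_0$ increase to $\Delta$ and using \eqref{eq:Fatou}, we obtain $\|T_mf\|_{\mathcal Y}\lesssim K_m\|f\|_{\mathcal X}$.

\ref{it:dual} Part \ref{it:weighted} covers $p\geq2$, so let $p\in(1,2)$ and put $\widetilde m(\xi):=m(-\xi)^*$. By Subsections \ref{ss:UMD} and \ref{ss:type}, $Y^*$ is $\theta$-intermediate $\UMD$ of cotype $t'$, $X^*$ is $\UMD$ of type $q'$, and $K_{\widetilde m}\lesssim K_m$. Since $\frac1{q'}-\frac1{t'}=\frac1r$, part \ref{it:weighted} shows that $T_{\widetilde m}\colon L^{p'}(\R;Y^*)\to L^{p'}(\R;X^*)$ is bounded. The claim follows from the identity
\[
\int_\R\langle T_mf,g\rangle\ud x=\int_\R\langle f,T_{\widetilde m}g\rangle\ud x,\qquad f\in\Schw(\R;X),\ g\in\Schw(\R;Y^*).\qedhere
\]
\end{proof}

\begin{remark}
Proposition \ref{prop:single} with $J=\R$ is \cite[Theorem 5.1]{DLV}. The multiplier theorems on Besov and Triebel--Lizorkin spaces \cite[Theorems 5.3 and 5.4]{DLV} depend on Carleson's theorem only through that result, so they no longer require it either.
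\end{remark}

\section*{Open problems}

The part of Proposition \ref{prop:sharp} that concerns $g$ uses only \eqref{eq:HY}, that is, Fourier type $\sigma$. We do not know whether the interpolation structure of $X$ is needed for the rest.

\begin{problem}
Does Theorem \ref{thm:count} hold for every $\UMD$ space that has Fourier type strictly larger than $s$?
\end{problem}

Estimate \eqref{eq:hj} also controls the $\ell^{\sigma'}$-norm of $(h_j'(x))_j$. However, the proof of Lemma \ref{lem:interp} does not provide a matching bound in $L^u(\R;\ell^{\sigma'}(X))$ for the local part.

\begin{problem}
Can the stronger estimate \cite[Theorem 1.5]{DLV} be proved, in its full range, without Carleson's theorem?
\end{problem}

\end{document}
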